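\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{tr}^{\phi}_{\tilde W_n}}
\newcommand{\md}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Genus-One Correlation Functions\\ and the Jacobi Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a $C_2$-cofinite vertex operator algebra of positive energy.
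Fiordalisi proved that pseudotraces of products of logarithmic intertwining
operators for $V$ satisfy differential equations with regular singular points,
that they converge and extend to multivalued analytic functions, and that the
modular group preserves the solution space of the equations. We give a short
proof of this theorem. It uses no tensor product theory, no associativity or
commutativity of intertwining operators, no convergence result in genus zero
and no sheaves of conformal blocks. We obtain the equations from the Jacobi
identity for one intertwining operator at a time, convergence in all variables
from a single inequality, and modular invariance from a change of basis in the
period lattice.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Zhu \cite{Z} showed that $C_2$-cofiniteness forces the trace functions of a
vertex operator algebra to satisfy modular differential equations, and hence to
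converge. His recursion removes one operator from a trace by commuting it past
the others, which cannot be done with a general intertwining operator.
Huang \cite{H2} treated products of intertwining operators by using their
associativity and commutativity instead.

When $L(0)$ is not semisimple, one needs the logarithmic intertwining operators
of Milas \cite{M} and the pseudotraces of Miyamoto \cite{Miy} (see also
\cite{Ar}). Fiordalisi \cite{F} extended Huang's argument to this setting. He
found differential equations for the pseudotraces, deduced convergence and
analytic continuation, and showed that the solution space is modular invariant.
Huang's proof of the modular invariance of the span of the pseudotraces
\cite{H4} builds on this theorem.

The proof in \cite{F} rests on the logarithmic tensor category theory of
\cite{HLZ}. It takes convergence and associativity in genus zero from that
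theory, makes associativity and commutativity compatible with the action of an
auxiliary algebra, and uses them to obtain identities for pseudotraces. The
other proof of convergence known to us is due to Gui and Zhang \cite{GZ}. They
recast pseudotraces in terms of modules for tensor powers of $V$, and prove a
sewing theorem for conformal blocks on analytic families of Riemann surfaces of
any genus.

In this paper we prove Fiordalisi's theorem without either theory. Three things
make the proof short.
\begin{itemize}
\item We expand the pseudotrace in the $n$ ratios of consecutive insertion
points, rather than in $q$ alone. Its coefficients are then pseudotraces of maps
of finite-dimensional spaces, so nothing has to be known to converge in
advance. The domain becomes the unit polydisc, and one inequality proves
convergence on all of it.
\item The identities we need follow from the Jacobi identity, tested against
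the functions $x^k$ and $1/(x-1)$. Two intertwining operators are never
exchanged or fused.
\item For functions of a lattice, the differential operators of \cite{F} are
vector fields that do not depend on a basis of the lattice. This is the modular
invariance.
\end{itemize}

Several ingredients are taken from earlier work. Moving a mode around a trace,
and the use of $C_2$-cofiniteness, are due to Zhu \cite{Z}. The module $T/J$ and
the Noetherian argument of Section \ref{s-mde} are those of \cite{H2}, and the
treatment of the nilpotent part of $L(0)$ by shift operators is that of
\cite{F}. Our variables are those of the ``necklace channel'' in physics (see
\cite{CCY}). First-order systems with simple poles in several sewing parameters
are used to prove convergence in \cite{G1,GZ}, which are the closest works in
method. Differentiation with respect to the periods goes back to Frobenius and
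Stickelberger \cite{FS}; for its use with one-point functions, including a form
of (\ref{Dwp}), see \cite{SYZ}. Our contribution is the direct route through
these ideas, in particular the proofs of Propositions \ref{identities} and
\ref{convergence}.

\subsection{Summary of results}

Let $V$ be a $C_2$-cofinite vertex operator algebra of central charge $c$, with
$V_{(k)}=0$ for $k<0$ and $V_{(0)}=\C\one$. By a \emph{module} we mean a
grading-restricted generalized $V$-module. Fix modules $W_1,\dots,W_n$ and put
$W=W_1\otimes\cdots\otimes W_n$, graded by total weight. A \emph{trace datum}
consists of
\begin{itemize}
\item a finite-dimensional associative algebra $P$ with a symmetric linear
function $\phi$;
\item modules $\tilde W_1,\dots,\tilde W_n$ on which $P$ acts from the right by
module maps, such that $\tilde W_0:=\tilde W_n$ is projective over $P$;
\item logarithmic intertwining operators $\Y_i$ of type
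$\binom{\tilde W_{i-1}}{W_i\ \tilde W_i}$ that commute with $P$.
\end{itemize}
Write $\kappa=2\pi\sqrt{-1}$, $q_z=e^{\kappa z}$, $\log q_z=\kappa z$ and
$q=q_\tau$. The \emph{formal $q$-trace} is the linear map given on
$w=w_1\otimes\cdots\otimes w_n$ by
\begin{equation}\label{F}
F(w)=\Tr\,\Y_1(\U(q_{z_1})w_1,q_{z_1})\cdots\Y_n(\U(q_{z_n})w_n,q_{z_n})\,
q^{L(0)-c/24}.
\end{equation}
The operator $\U$ and the pseudotrace are recalled in Section \ref{sec:1}. Put
$z_{ij}=z_i-z_j$, $\partial_i=\partial/\partial z_i$ and
\begin{align*}
X&=\{(z_1,\dots,z_n;\tau)\mid \Im\tau>0,\ z_{ij}\notin\Z\tau+\Z
\text{ for }i\ne j\},\\
\Omega&=\{(z_1,\dots,z_n;\tau)\mid |q_{z_1}|>\cdots>|q_{z_n}|>|q\,q_{z_1}|\}
\subset X.
\end{align*}
The convex domain $\Omega$ contains the region
$1>|q_{z_1}|>\cdots>|q_{z_n}|>|q|>0$ of \cite{F}.

Let $\zeta$ and $\wp$ be the Weierstrass functions of $\Z\tau+\Z$ (called $\wp_1$
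and $\wp_2$ in \cite{F}), and let $G_{2k}$ be the Eisenstein series. Let
$R=\bigoplus_pR_p$ be the algebra of functions on $X$ generated by $G_4$, $G_6$,
$\wp(z_{ij})$, $\wp'(z_{ij})$ for $i\neq j$. It is graded by modular weight, the
generators having weights $4,6,2,3$.

Let $N_i$ be the nilpotent part of $L(0)$ acting on the $i$-th factor of $W$,
and put
\[
\Phi(w)=\big(F(N_1^{\mu_1}\cdots N_n^{\mu_n}w)\big)_{\mu\in\N^n}.
\]
On families $\Phi=(\Phi_\mu)_{\mu\in\N^n}$ with finitely many nonzero
components, define
$(d\Phi)_\mu=\sum_i\Phi_{\mu_1,\dots,\mu_i+1,\dots,\mu_n}$ and, for $h\in\C$,
\[
\sO_j=\kappa\partial_\tau+G_2\sum_iz_i\partial_i
-\sum_{i\ne j}\zeta(z_{ij})\partial_i,
\qquad \D_j(h)=\sO_j+G_2\,(h+d).
\]

\begin{thm}\label{main}
For every trace datum the following hold.
\begin{enumerate}
\item[\rm(a)] There are $e_1,\dots,e_r\in W$ such that each $F(w)$ is an
$R$-linear combination of $F(e_1),\dots,F(e_r)$. These $r$ series satisfy a
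first-order linear system in $z_1,\dots,z_n,q$ with at most a simple pole at
$q=0$.
\item[\rm(b)] Each $F(w)$ converges absolutely and locally uniformly on
$\Omega$, and extends to a multivalued analytic function on $X$.
\item[\rm(c)] Let $w$ have weight $h$, and put
$\D_j^{(k)}=\D_j(h+2k-2)\cdots\D_j(h+2)\D_j(h)$ and $\D_j^{(0)}=1$. There are
$m\ge1$, $a_{p,j}\in R_p$ and $b_{p,j}\in R_{2p}$, independent of the trace
datum, such that $\Phi=\Phi(w)$ satisfies
\begin{equation}\label{system}
\partial_j^m\Phi+\sum_{p=1}^ma_{p,j}\,\partial_j^{m-p}\Phi=0,\qquad
\D_j^{(m)}\Phi+\sum_{p=1}^mb_{p,j}\,\D_j^{(m-p)}\Phi=0
\end{equation}
for $j=1,\dots,n$.
\item[\rm(d)] Let
$g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)
\in SL_2(\Z)$. If a family $\Phi$ of multivalued analytic functions on $X$
solves any one of the equations {\rm(\ref{system})}, then so does
\[
\Phi|_{g,h}=e^{-(h+d)\log(\gamma\tau+\delta)}\,
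\Phi\Big(\frac{z_1}{\gamma\tau+\delta},\dots,\frac{z_n}{\gamma\tau+\delta};
\frac{\alpha\tau+\beta}{\gamma\tau+\delta}\Big),
\]
for any branch of the logarithm.
\end{enumerate}
\end{thm}

In the numbering of the arXiv version of \cite{F}, part (b) contains Proposition
2.17, part (c) contains Propositions 2.8 and 2.14, and part (d) contains
Proposition 2.24. The associativity and commutativity statements in \cite{F} are
separate results, which we neither use nor reprove.

Section \ref{sec:1} collects the background and proves three identities for
$F$. We prove (a) and (b) in Section \ref{s-conv}, (c) in Section \ref{s-mde}
and (d) in Section \ref{s-mod}.

\section{Intertwining operators and their formal traces}\label{sec:1}

\subsection{Modules and logarithmic intertwining operators}\label{s-modules}

A module $M$ is the direct sum of finite-dimensional generalized eigenspaces
$M_{[h]}$ of $L(0)$, and the real parts of its weights $h$ are bounded below.
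The nilpotent part of $L(0)$ commutes with all vertex operators. Let $C_2(M)$ be
the span of the vectors $v_{-2}w$ with $v\in V$ and $w\in M$. Define numbers
$A_k$ and an operator $\U(x)$ by
\[
\exp\Big(\sum_{k\ge1}A_ky^{k+1}\partial_y\Big)y=\kappa^{-1}\log(1+\kappa y),
\qquad \U(x)=x^{L(0)}\kappa^{L(0)}e^{-\sum_{k\geq1}A_kL(k)}.
\]

We quote two standard facts about a single module $M$. The first is that
\begin{equation}\label{cofinite}
M\text{ has finite length and }\dim M/C_2(M)<\infty
\end{equation}
(\cite[Proposition 5.2]{ABD}, \cite[Lemma 2.11 and Proposition 4.3]{H3}). The
second is the change of coordinate formula (\cite{H1}, \cite[Lemma 1.1 and
Proposition 1.2]{H2}): for $v\in V$,
\begin{equation}\label{coord}
\U(1)Y(v,y)\U(1)^{-1}=Y(\U(e^{\kappa y})v,e^{\kappa y}-1),\qquad
\U(1)\omega=\kappa^2\Big(\omega-\frac c{24}\one\Big).
\end{equation}
Semisimplicity of $L(0)$ on $M$ plays no role here (see also \cite[Theorem
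10.6]{G2}). Indeed, exponentiating the commutator formula for $[L(k),Y(v,y)]$
shows that $\U(1)Y(v,y)\U(1)^{-1}=Y(u(y),e^{\kappa y}-1)$ for a series
$u(y)\in V[[y]]$ independent of $M$, and the case $M=V$ determines $u(y)$.

A logarithmic intertwining operator of type $\binom{M_3}{M_1\,M_2}$ is a linear
map $\Y:M_1\otimes M_2\to M_3[\log x]\{x\}$ satisfying lower truncation, the
$L(-1)$-derivative property and the Jacobi identity \cite[Part II]{HLZ}. Between
two given weight spaces $\Y(w,x)$ is a finite sum, so we may set $x=1$ and
$\log x=0$. All operator identities below are read between two weight spaces.
Put
\[
I(w)=\Y(\U(1)w,1),\qquad Y(\U(x)v,x)=\sum_{k\in\Z}v\md{k}x^{-k},\qquad
H=L(0)-\frac c{24}.
\]
Then $[H,v\md k]=-k\,v\md k$ and $\omega\md0=\kappa^2H$. Moreover
\begin{equation}\label{conj}
\Y(\U(x)w,x)=x^{L(0)}I(w)x^{-L(0)},
\end{equation}
since the two sides agree at $x=1$ and $x\,d/dx$ acts on each as
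$[L(0),\,\cdot\,]$.

\begin{lemma}\label{modes}
For $v\in V$, $w\in M_1$ and $k\in\Z$ we have $(L(-1)v)\md0=0$ and
\begin{align}
v\md kI(w)-I(w)v\md k&=I\big(\res_y\kappa e^{\kappa ky}Y(v,y)w\big),
\label{comm}\\
\sum_{k\ge1}v\md{-k}I(w)+\sum_{k\ge0}I(w)v\md k
&=I\Big(\res_y\frac{\kappa}{e^{\kappa y}-1}Y(v,y)w\Big).\label{normal}
\end{align}
\end{lemma}

\begin{proof}
Let $u(x)\in V\otimes\C[x,x^{-1},(x-1)^{-1}]$, and let $u^\infty$ and $u^0$ be
its Laurent expansions at $\infty$ and $0$. The Jacobi identity at the point $1$
states that, for $w'\in M_1$,
\[
\res_xY(u^\infty(x),x)\Y(w',1)-\res_x\Y(w',1)Y(u^0(x),x)
=\res_s\Y\big(Y(u(1+s),s)w',1\big).
\]
Take $u(x)=x^{-1}f(x)\,\U(x)v$ and $w'=\U(1)w$, and substitute
$s=e^{\kappa y}-1$. Since $ds/(1+s)=\kappa\,dy$, formula (\ref{coord}) turns the
right side into $I(\res_y\kappa f(e^{\kappa y})Y(v,y)w)$. The choices $f=x^k$
and $f=1/(x-1)$ give (\ref{comm}) and (\ref{normal}).

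For $\Y=Y$, the case of $\omega\md0$ in (\ref{comm}) reads
$I(L(-1)v)=\kappa[H,I(v)]$. Its weight-preserving part is
$(L(-1)v)\md0=\kappa[H,v\md0]=0$.
\end{proof}

\subsection{Elliptic functions}

We use the following classical facts (\cite[Chapter 18]{L}, \cite[Chapter
XX]{WW}). For any lattice $\Lambda$,
\[
\zeta(u)=u^{-1}-\sum_{k\ge2}G_{2k}u^{2k-1},\qquad \wp=-\zeta',\qquad
\wp''=6\wp^2-30G_4,
\]
and $G_{2k}$ is a polynomial of weight $2k$ in $G_4,G_6$ for $k\ge2$. If
$u+u'+u''=0$, then
\begin{equation}\label{addition}
\big(\zeta(u)+\zeta(u')+\zeta(u'')\big)^2=\wp(u)+\wp(u')+\wp(u'').
\end{equation}
There is an additive map $\eta:\Lambda\to\C$ with
$\zeta(u+\lambda)=\zeta(u)+\eta(\lambda)$. For $\Lambda=\Z\tau+\Z$ we have
$\eta(1)=G_2$, $\eta(\tau)=G_2\tau-\kappa$ and
\begin{equation}\label{K}
K(z):=\zeta(z)-G_2z-\frac\kappa2
=\sum_{m\le0}\frac{\kappa}{q^mq_z-1}+\sum_{m>0}\frac{\kappa\,q^mq_z}{q^mq_z-1}.
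\end{equation}

A function of $z_{ij}+y$ will stand for its Laurent expansion at $y=0$, also when
$i=j$. Put $\zeta_{ij}=\zeta(z_{ij})$ for $i\ne j$ and $\zeta_{jj}=0$. By the
facts above,
\begin{equation}\label{coeffs}
\zeta(z_{ij}+y)\in\delta_{ij}y^{-1}+\zeta_{ij}+\prod_{k\ge1}R_{k+1}y^k,\qquad
\wp(z_{ij}+y)\in\delta_{ij}y^{-2}+\prod_{k\ge0}R_{k+2}y^k.
\end{equation}

Define $z_l$ for all $l\in\Z$ by $z_{l+n}=z_l+\tau$, and put
\[
t_l=q_{z_{l+1}-z_l},\qquad t_{jl}=t_jt_{j+1}\cdots t_{l-1}=q_{z_l-z_j}\quad(j<l).
\]
Then $t_{l+n}=t_l$ and $t_1\cdots t_n=q$. The domain $\Omega$ is defined by the
inequalities $|t_i|<1$, and $t=(t_1,\dots,t_n)$ maps it onto the product of $n$
punctured unit discs. Let $\A$ be the ring of holomorphic functions on $X$ that
are given on $\Omega$ by a power series in $t$ converging on the unit polydisc.
Put $\epsilon_{ij}=1$ if $i>j$ and $\epsilon_{ij}=0$ otherwise.

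\begin{lemma}\label{kernel}
For $1\le i,j\le n$ we have on $\Omega$, with congruences taken modulo $n$,
\begin{equation}\label{Kexp}
K(z_{ij}+y)+\kappa\epsilon_{ij}=\frac{\kappa\,\delta_{ij}}{e^{\kappa y}-1}
+\kappa\sum_{k\ge1}\Big(\sum_{l<j,\ l\equiv i}t_{lj}^ke^{-\kappa ky}
-\sum_{l>j,\ l\equiv i}t_{jl}^ke^{\kappa ky}\Big).
\end{equation}
The coefficients of $K(z_{ij}+y)$ lie in $\A$. In particular $G_2\in\A$ and
$R\subset\A$.
\end{lemma}

\begin{proof}
In (\ref{K}) take $z=z_{ij}+y$, and add $\kappa\epsilon_{ij}$ to the term $m=0$.
With $l=i+mn$ and $x=q_{z_l-z_j}e^{\kappa y}$, the $m$-th term is now
$\kappa/(x-1)$ if $l\le j$ and $\kappa x/(x-1)$ if $l>j$. Expanding the terms
with $l\neq j$ in geometric series gives (\ref{Kexp}). If all
$|t_i|\le\rho<1$, each double sum is dominated by
$\sum_{k,m\ge1}(\rho^me^{|\kappa y|})^k$, which is finite for small $y$. So the
coefficients lie in $\A$. Up to constant factors they include $G_2,G_4,G_6$ (for
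$i=j$) and $\wp(z_{ij})+G_2$, $\wp'(z_{ij})$ (for $i\ne j$).
\end{proof}

The rest of this subsection is needed only for parts (c) and (d) of Theorem
\ref{main}. On $X\times\C^\times$, with coordinates $(z,\tau,\lambda)$, introduce
a second set of coordinates
\[
u_i=\lambda z_i,\qquad\lambda_1=\lambda\tau,\qquad\lambda_2=\lambda,
\]
and let $\Lambda=\Z\lambda_1+\Z\lambda_2$ and $u_{ij}=u_i-u_j$. For $f\in R_p$ put
$\hat f=\lambda^{-p}f$. By homogeneity, these functions span the algebra $\hat R$
generated by $G_4(\Lambda)$, $G_6(\Lambda)$, $\wp(u_{ij};\Lambda)$ and
$\wp'(u_{ij};\Lambda)$. Consider the vector fields
\[
D=\eta(\lambda_1)\partial_{\lambda_1}+\eta(\lambda_2)\partial_{\lambda_2},\qquad
\Xi_j=-D-\sum_{i\ne j}\zeta(u_{ij};\Lambda)\partial_{u_i}.
\]
Here $\eta(\lambda_1)=(G_2(\tau)\tau-\kappa)/\lambda$ and
$\eta(\lambda_2)=G_2(\tau)/\lambda$. Hence $\Xi_j\lambda=-G_2/\lambda$,
$\Xi_j\tau=\kappa/\lambda^2$ and $\Xi_jz_i=(G_2z_i-\zeta_{ij})/\lambda^2$. In the
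coordinates $(z,\tau,\lambda)$ this says
\begin{equation}\label{Xi}
\Xi_j=\lambda^{-2}\big(\sO_j-G_2\,\lambda\partial_\lambda\big).
\end{equation}

\begin{lemma}\label{serre}
If $f\in R_p$, then $\vartheta_jf:=(\sO_j+pG_2)f$ lies in $R_{p+2}$.
\end{lemma}

\begin{proof}
By (\ref{Xi}), $\Xi_j\hat f=\lambda^{-p-2}\vartheta_jf$. So it suffices to show
that the derivation $\Xi_j$ maps the generators of $\hat R$ into $\hat R$. In this
proof $\zeta$, $\wp$ and $G_{2k}$ belong to $\Lambda$.

Applying $D$ to $\wp(u+\lambda_k)=\wp(u)$ gives
$(D\wp)(u+\lambda_k)+\eta(\lambda_k)\wp'(u)=(D\wp)(u)$. Thus $D\wp+\zeta\wp'$ is
elliptic, with poles only in $\Lambda$. It equals $-2u^{-4}+8G_4+O(u^2)$, while
$\wp^2=u^{-4}+6G_4+O(u^2)$. By Liouville's theorem,
\begin{equation}\label{Dwp}
D\wp+\zeta\wp'=20G_4-2\wp^2.
\end{equation}
The coefficients of $u^2$ and $u^4$ show that $DG_4,DG_6\in\C[G_4,G_6]$. For
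$k\ne l$, (\ref{Dwp}) gives
\[
\Xi_j\wp(u_{kl})=2\wp(u_{kl})^2-20G_4+Z\wp'(u_{kl}),
\]
where $Z=0$ if $j\in\{k,l\}$ and $Z=\zeta(u_{kl})+\zeta(u_{lj})+\zeta(u_{jk})$
otherwise. In the second case $\partial_{u_k}\partial_{u_l}Z=\wp'(u_{kl})$, so
\[
Z\wp'(u_{kl})=\tfrac12\partial_{u_k}\partial_{u_l}(Z^2)
-(\partial_{u_k}Z)(\partial_{u_l}Z).
\]
This lies in $\hat R$ by (\ref{addition}), because each $\partial_{u_i}$ preserves
$\hat R$. Finally, $[\Xi_j,\partial_{u_k}]$ is an $\hat R$-linear combination of
the $\partial_{u_i}$. Hence $\Xi_j\wp'(u_{kl})=\Xi_j\partial_{u_k}\wp(u_{kl})$
lies in $\hat R$ as well.
\end{proof}

\subsection{Pseudotraces}

Let $M$ be a finitely generated projective right $P$-module. Choose finitely
many $m_k\in M$ and $P$-linear maps $\alpha_k:M\to P$ with
$m=\sum_km_k\alpha_k(m)$ for all $m\in M$. The \emph{pseudotrace} of a $P$-linear
endomorphism $A$ is $\phi_M(A)=\sum_k\phi(\alpha_k(Am_k))$. If
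$(M',m'_l,\alpha'_l)$ is another such module, and $A:M\to M'$ and $B:M'\to M$ are
$P$-linear, then the symmetry of $\phi$ gives
\begin{equation}\label{cyclic}
\phi_M(BA)=\sum_{k,l}\phi\big(\alpha_k(Bm'_l)\,\alpha'_l(Am_k)\big)
=\phi_{M'}(AB).
\end{equation}
In particular $\phi_M$ does not depend on the choices. The weight spaces of
$\tilde W_n$ are direct summands over $P$, and so are projective. By $\Tr$ we
mean the formal sum of the pseudotraces of the diagonal blocks of an operator on
these weight spaces.

\subsection{Identities for formal $q$-traces}

Let $I_i$ be the operator $I$ attached to $\Y_i$. Substitute (\ref{conj}) into
(\ref{F}), and use (\ref{cyclic}) to move $q_{z_1}^{L(0)}$ to the right end. Since
$q=t_1\cdots t_n$, we obtain
\begin{equation}\label{necklace}
F(w)=\Tr\,I_1(w_1)\,t_1^H\,I_2(w_2)\,t_2^H\cdots I_n(w_n)\,t_n^H.
\end{equation}
This is a formal sum with one term for each choice of a weight space in each
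$\tilde W_i$. Every term is the pseudotrace of a composite of $P$-linear maps
between finite-dimensional spaces.

Since $\tilde W_i$ has finite length, the eigenvalues of $H$ on it lie in
$S_i+\N$ for a finite set $S_i\subset\C$ whose elements are distinct modulo $\Z$.
For the same reason the degree of $t_i^H$ in $\log t_i$ is bounded, say by $k_0$.
Let $\LL$ be the finite-dimensional space spanned by the monomials
$\prod_it_i^{s_i}(\log t_i)^{k_i}$ with $s_i\in S_i$ and $0\le k_i\le k_0$. Then
\[
F(w)\in\LL[[t]]=\LL\otimes\C[[t_1,\dots,t_n]].
\]
This space is an $\A$-module, and we extend $F$ to an $\A$-linear map on
$\A\otimes W$. The operators $\theta_i=t_i\,\partial/\partial t_i$ preserve $\LL$.
With $\theta_0=\theta_n$, termwise differentiation on $\LL[[t]]$ is given by
\begin{equation}\label{theta}
\partial_j=\kappa(\theta_{j-1}-\theta_j),\qquad\partial_\tau=\kappa\theta_n.
\end{equation}
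We write $Y_i(v,y)$ and $L_i(k)$ for operators acting on the $i$-th factor of
$W$.

\begin{prop}\label{identities}
For $v\in V$, $w\in W$ and $1\le j\le n$, the following hold in $\LL[[t]]$:
\begin{align}
\partial_jF(w)&=F(L_j(-1)w),\label{dz}\\
\kappa\partial_\tau F(w)&=\sum_{i=1}^nF\big(\res_yK(z_{ij}+y)Y_i(\omega,y)w\big),
\label{dtau}\\
0&=\sum_{i=1}^nF\big(\res_y\wp(z_{ij}+y)Y_i(v,y)w\big).\label{ward}
\end{align}
\end{prop}

\begin{proof}
We may take $w=w_1\otimes\cdots\otimes w_n$. Let $F_l^-(k)$ and $F_l^+(k)$ be the
series obtained from (\ref{necklace}) by inserting $v\md k$ immediately to the
left and to the right of $I_l(w_l)$, respectively. Put
$C_l(k)=F(\res_y\kappa e^{\kappa ky}Y_l(v,y)w)$. All these series lie in
$\LL[[t]]$, and we read $l$ modulo $n$. We have
\begin{equation}\label{moves}
F_l^-(k)-F_l^+(k)=C_l(k),\qquad F_l^+(k)=t_l^kF_{l+1}^-(k).
\end{equation}
The first relation is (\ref{comm}). The second follows from
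$v\md k\,t_l^H=t_l^k\,t_l^H\,v\md k$, together with (\ref{cyclic}) when $l=n$.

For $k\ge1$, these relations give
\[
F_j^+(k)=t_j^k\big(F_{j+1}^+(k)+C_{j+1}(k)\big),\qquad
F_j^-(-k)=t_{j-1}^k\big(F_{j-1}^-(-k)-C_{j-1}(-k)\big).
\]
Iterate, so that the mode goes repeatedly around the trace. The remainder after
$m$ steps is divisible by a monomial of degree $km$. Hence
\begin{equation}\label{around}
F_j^+(k)=\sum_{l>j}t_{jl}^kC_l(k),\qquad
F_j^-(-k)=-\sum_{l<j}t_{lj}^kC_l(-k).
\end{equation}
Now apply (\ref{normal}) to the $j$-th factor of (\ref{necklace}), and substitute
(\ref{around}):
\[
F_j^+(0)=F\Big(\res_y\frac{\kappa}{e^{\kappa y}-1}Y_j(v,y)w\Big)
+\sum_{k\ge1}\Big(\sum_{l<j}t_{lj}^kC_l(-k)-\sum_{l>j}t_{jl}^kC_l(k)\Big).
\]
Only finitely many pairs $(k,l)$ contribute in each degree in $t$, and only
finitely many powers of $y$ contribute to the residues. So we may collect terms
by (\ref{Kexp}), and the right side becomes
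\[
\sum_{i=1}^nF\big(\res_yK(z_{ij}+y)Y_i(v,y)w\big)+\sum_{i=j+1}^nC_i(0).
\]
On the other hand, (\ref{moves}) with $k=0$ gives
\begin{equation}\label{zero}
C_i(0)=F_{i-1}^+(0)-F_i^+(0).
\end{equation}
The last sum therefore equals $F_j^+(0)-F_n^+(0)$, and we conclude that
\begin{equation}\label{recursion}
F_n^+(0)=\sum_{i=1}^nF\big(\res_yK(z_{ij}+y)Y_i(v,y)w\big).
\end{equation}

For $v=\omega$ we have $F_l^+(0)=\kappa^2\theta_lF(w)$. By (\ref{theta}), the
identities (\ref{zero}) and (\ref{recursion}) are then (\ref{dz}) and
(\ref{dtau}). Finally, replace $v$ by $L(-1)v$ in (\ref{recursion}). The left side
vanishes by Lemma \ref{modes}. Since $Y(L(-1)v,y)=\partial_yY(v,y)$ and
$-K'=\wp+G_2$, integration by parts gives (\ref{ward}) with an extra term
$\kappa^{-1}G_2\sum_{i=1}^nC_i(0)$. This term is zero by (\ref{zero}).
\end{proof}

\section{Genus-one correlation functions}

\subsection{A first-order system and convergence}\label{s-conv}

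Grade $T=R\otimes W$ by total weight. Let $J$ be the $R$-submodule generated by
the elements
\begin{equation}\label{gens}
\sum_{i=1}^n\res_y\wp(z_{ij}+y)Y_i(v,y)w,
\end{equation}
where $v\in V$ and $w\in W$ are homogeneous and $1\le j\le n$. It does not depend
on the trace datum, and $F(J)=0$ by (\ref{ward}).

\begin{lemma}\label{finite}
The submodule $J$ is graded, and $T=J+Re_1+\cdots+Re_r$ for some
$e_1,\dots,e_r\in W$.
\end{lemma}

\begin{proof}
By (\ref{coeffs}), the element (\ref{gens}) is homogeneous. It is the sum of
$v_{-2}w$, with $v_{-2}$ acting on the $j$-th factor, and terms in $R_p\otimes W$
with $p\ge2$. By (\ref{cofinite}), we can choose finitely many homogeneous $e_k$
whose images span $\bigotimes_iW_i/C_2(W_i)$. Modulo $J+\sum_k\C e_k$, a
homogeneous vector of $W$ is then an $R$-linear combination of vectors of $W$
whose weights are smaller by positive integers. The real parts of the weights
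are bounded below, so the lemma follows by induction.
\end{proof}

Thus every $F(w)$ is an $R$-linear combination of the entries of the column
vector $\ff=(F(e_1),\dots,F(e_r))^{\mathsf T}$. By (\ref{dz}), (\ref{dtau}) and
Lemma \ref{kernel}, there are matrices $M_0,\dots,M_n$ over $\A$ with
\begin{equation}\label{pfaff}
\partial_\tau\ff=M_0\ff,\qquad\partial_j\ff=M_j\ff\quad(1\le j\le n).
\end{equation}
Here $\partial_\tau=\kappa q\,\partial/\partial q$, and the $M_j$ are holomorphic
at $q=0$ because $t_n=q\,q_{z_1-z_n}$. This proves Theorem \ref{main}(a). Since
$R\subset\A$, part (b) follows from the next proposition.

\begin{prop}\label{convergence}
The series $\ff$ converges absolutely and locally uniformly on $\Omega$, and its
sum continues analytically along every path in $X$.
\end{prop}

\begin{proof}
By (\ref{theta}), the Euler operator $E=\theta_1+\cdots+\theta_n$ is a linear
combination of $\partial_\tau,\partial_1,\dots,\partial_n$ with constant
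coefficients. Hence $E\ff=B\ff$ for a matrix $B$ over $\A$. Write
$B=\sum_\nu B_\nu t^\nu$ and $\ff=\sum_\nu f_\nu t^\nu$, with $\nu\in\N^n$ and
$f_\nu\in\LL^r$, and put $|\nu|=\sum_i\nu_i$. Comparing coefficients gives
\[
|\nu|f_\nu=-Ef_\nu+\sum_{\nu'+\nu''=\nu}B_{\nu'}f_{\nu''}.
\]
Fix $0<\rho<1$ and a norm on the finite-dimensional space $\LL^r$. Using operator
norms on this space, put
\[
x_\nu=\|f_\nu\|\rho^{|\nu|},\qquad
\Gamma=\|E\|+\sum_\nu\|B_\nu\|\rho^{|\nu|}<\infty.
\]
Take norms in the recursion, multiply by $\rho^{|\nu|}$ and sum over $|\nu|\le k$.
This gives $\sum_{|\nu|\le k}|\nu|x_\nu\le\Gamma\sum_{|\nu|\le k}x_\nu$, and
therefore
\[
\sum_{|\nu|\le k}x_\nu\ \le\ \sum_{|\nu|\le k}(\Gamma+1-|\nu|)\,x_\nu
\ \le\ (\Gamma+1)\sum_{|\nu|\le\Gamma+1}x_\nu .
\]
The right side does not depend on $k$, so $\sum_\nu x_\nu<\infty$. The monomials
spanning $\LL$ are holomorphic on $\Omega$ and $\rho$ is arbitrary, so the first
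claim follows. In particular, the identities proved so far hold for the sums.

Let $U\subset X$ be an open ball, and suppose a solution of (\ref{pfaff}) is given
near a point $\xi_0\in U$. For $\xi\in U$, restrict (\ref{pfaff}) to the segment
from $\xi_0$ to $\xi$, and solve this linear ordinary differential equation with
the given value at $\xi_0$. The value at the endpoint is holomorphic in $\xi$ and
agrees with the given solution near $\xi_0$. By the identity theorem it solves
(\ref{pfaff}) on all of $U$. Any path in $X$ is covered by a finite chain of such
balls, which proves the second claim.
\end{proof}

Since the series converges absolutely in all the variables together, it may be
regrouped by powers of $q$ and $\log q$. This is the form in which convergence is
stated in \cite{F}.

\subsection{Modular differential equations}\label{s-mde}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(c)}]
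By (\ref{coeffs}), the formula
\[
Q_jw=\sum_{i=1}^n\res_y\big(\zeta(z_{ij}+y)-\zeta_{ij}\big)Y_i(\omega,y)w
\]
defines a map $W\to T$ that raises weights by $2$. Substituting the definition of
$K$ into (\ref{dtau}) and using (\ref{dz}), we get
\[
\kappa\partial_\tau F(w)=F(Q_jw)
+\sum_i\Big(\zeta_{ij}-G_2z_{ij}-\frac\kappa2\Big)\partial_iF(w)
-G_2\sum_iF(L_i(0)w).
\]
By (\ref{theta}), $\sum_i\partial_iF(w)=0$. So for $w$ of weight $h$ this reads
\[
(\sO_j+hG_2)F(w)+G_2\sum_iF(N_iw)=F(Q_jw).
\]
Extend the $N_i$ and $\Phi$ to $T$ by $R$-linearity. The $N_i$ commute with all
vertex operators, so they preserve $J$ and commute with $L_j(-1)$ and $Q_j$.
Hence
\[
\Phi(J)=0,\qquad\partial_j\Phi(w)=\Phi(L_j(-1)w),\qquad
\D_j(h)\Phi(w)=\Phi(Q_jw).
\]
By Lemma \ref{serre}, the formula
$\nabla_j(f\otimes w)=\vartheta_jf\otimes w+fQ_jw$, for homogeneous $f\in R$,
defines a $\C$-linear map $T\to T$ that raises weights by $2$. The Leibniz rule
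gives $\D_j(h')\Phi(\xi)=\Phi(\nabla_j\xi)$ for every $\xi\in T$ of weight $h'$.
Therefore, for all $k\geq0$,
\[
\partial_j^k\Phi(w)=\Phi(L_j(-1)^kw),\qquad
\D_j^{(k)}\Phi(w)=\Phi(\nabla_j^kw).
\]

The module $T/J$ is Noetherian, by Lemma \ref{finite} and Hilbert's basis theorem.
So for $m$ large enough and each $j$ there are $a_{p,j},b_{p,j}\in R$ with
\[
L_j(-1)^mw+\sum_{p=1}^ma_{p,j}L_j(-1)^{m-p}w\in J,\qquad
\nabla_j^mw+\sum_{p=1}^mb_{p,j}\nabla_j^{m-p}w\in J.
\]
As $J$ is graded, we may take $a_{p,j}\in R_p$ and $b_{p,j}\in R_{2p}$. These
relations do not involve the trace datum. Applying $\Phi$ gives (\ref{system}).
\end{proof}

\subsection{Invariance of the solution space}\label{s-mod}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(d)}]
For a family $\Phi$ on $X$, consider the family $\hat\Phi=\lambda^{-h-d}\Phi$ on
$X\times\C^\times$, formed with any branch of $\log\lambda$. It is well defined
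because a power of $d$ annihilates $\Phi$. We have
$\partial_{u_j}=\lambda^{-1}\partial_j$, and (\ref{Xi}) gives
\[
\Xi_j\,\lambda^{-h-d}\Phi=\lambda^{-h-2-d}\,\D_j(h)\Phi
\]
for all $h$ and $\Phi$. The equations (\ref{system}) are thus equivalent,
respectively, to
\begin{equation}\label{lattice}
\Big(\partial_{u_j}^m+\sum_{p=1}^m\hat a_{p,j}\partial_{u_j}^{m-p}\Big)\hat\Phi=0,
\qquad
\Big(\Xi_j^m+\sum_{p=1}^m\hat b_{p,j}\Xi_j^{m-p}\Big)\hat\Phi=0.
\end{equation}
Now make the change of basis
$(\lambda_1,\lambda_2)\mapsto
(\alpha\lambda_1+\beta\lambda_2,\gamma\lambda_1+\delta\lambda_2)$, keeping the
$u_i$ fixed. It preserves $\Lambda$, so it fixes the functions in $\hat R$ and the
functions $\zeta(u_{ij};\Lambda)$. It also fixes $D$, because by additivity
$D\lambda'=\eta(\lambda')$ for every integer combination $\lambda'$ of
$\lambda_1$ and $\lambda_2$. Hence it preserves each of the equations
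(\ref{lattice}). In the other coordinates it is the map
\[
(z,\tau,\lambda)\mapsto\Big(\frac z{\gamma\tau+\delta},\
\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\ (\gamma\tau+\delta)\lambda\Big),
\]
which pulls $\hat\Phi$ back to $\lambda^{-h-d}(\Phi|_{g,h})$. So $\Phi|_{g,h}$
solves every equation (\ref{system}) that $\Phi$ solves.
\end{proof}

\begin{rema}
The hypotheses on $V$ entered only through (\ref{cofinite}). The same proof gives
Theorem \ref{main} for any vertex operator algebra, provided that the $W_i$ are
$C_2$-cofinite and the $\tilde W_i$ are finitely generated. The weights need not
be real.
\end{rema}

\begin{thebibliography}{CCY}

\bibitem[ABD]{ABD} T.~Abe, G.~Buhl and C.~Dong, Rationality, regularity, and
$C_2$-cofiniteness, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004), 3391--3402.

\bibitem[Ar]{Ar} Y.~Arike, Some remarks on symmetric linear functions and
pseudotrace maps, {\em Proc. Japan Acad. Ser. A} {\bf 86} (2010), 119--124.

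\bibitem[CCY]{CCY} M.~Cho, S.~Collier and X.~Yin, Recursive representations of
arbitrary Virasoro conformal blocks, arXiv:1703.09805.

\bibitem[F]{F} F.~Fiordalisi, Logarithmic intertwining operators and genus-one
correlation functions, {\em Comm. Contemp. Math.} {\bf 18} (2016);
arXiv:1602.03250.

\bibitem[FS]{FS} G.~Frobenius and L.~Stickelberger, Ueber die Differentiation der
elliptischen Functionen nach den Perioden und Invarianten, {\em J. Reine Angew.
Math.} {\bf 92} (1882), 311--327.

\bibitem[G1]{G1} B.~Gui, Convergence of sewing conformal blocks,
arXiv:2011.07450.

\bibitem[G2]{G2} B.~Gui, Lectures on vertex operator algebras and conformal
blocks, arXiv:2305.03822.

\bibitem[GZ]{GZ} B.~Gui and H.~Zhang, Analytic conformal blocks of $C_2$-cofinite
vertex operator algebras II: Convergence of sewing and higher genus
pseudo-$q$-traces, arXiv:2411.07707.

\bibitem[H1]{H1} Y.-Z.~Huang, {\em Two-Dimensional Conformal Geometry and Vertex
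Operator Algebras}, Progress in Mathematics, Vol.~148, Birkh\"auser, Boston, 1997.

\bibitem[H2]{H2} Y.-Z.~Huang, Differential equations, duality and modular
invariance, {\em Comm. Contemp. Math.} {\bf 7} (2005), 649--706.

\bibitem[H3]{H3} Y.-Z.~Huang, Cofiniteness conditions, projective covers and the
logarithmic tensor product theory, {\em J. Pure Appl. Algebra} {\bf 213} (2009),
458--475.

\bibitem[H4]{H4} Y.-Z.~Huang, Modular invariance of (logarithmic) intertwining
operators, {\em Comm. Math. Phys.} {\bf 405} (2024); arXiv:2305.15152.

\bibitem[HLZ]{HLZ} Y.-Z.~Huang, J.~Lepowsky and L.~Zhang, Logarithmic tensor
category theory, Parts I--VIII; see especially Part II, arXiv:1012.4196, Part VI,
arXiv:1012.4202, and Part VII, arXiv:1110.1929.

\bibitem[L]{L} S.~Lang, {\em Elliptic Functions}, Graduate Texts in Mathematics,
Vol.~112, Springer-Verlag, New York, 1987.

\bibitem[M]{M} A.~Milas, Weak modules and logarithmic intertwining operators for
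vertex operator algebras, {\em Contemp. Math.} {\bf 297} (2002), 201--225.

\bibitem[Miy]{Miy} M.~Miyamoto, Modular invariance of vertex operator algebras
satisfying $C_2$-cofiniteness, {\em Duke Math. J.} {\bf 122} (2004), 51--91.

\bibitem[SYZ]{SYZ} P.~Shan, W.~Yan and Y.~Zhu, Elliptic coinvariants of
quasi-lisse vertex operator algebras, arXiv:2611.36266.

\bibitem[WW]{WW} E.~T.~Whittaker and G.~N.~Watson, {\em A Course of Modern
Analysis}, 4th ed., Cambridge University Press, Cambridge, 1927.

\bibitem[Z]{Z} Y.~Zhu, Modular invariance of characters of vertex operator
algebras, {\em J. Amer. Math. Soc.} {\bf 9} (1996), 237--302.

\end{thebibliography}
\end{document}
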